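\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{bbm}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\charfun}{\ensuremath{\mathbbm 1}}
\allowdisplaybreaks

\begin{document}
\title[Spline sequences for arbitrary measures]{Almost everywhere Convergence of Spline Sequences for Arbitrary Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any finite Borel measure on $[0,1]$, and let $P_n$ be the orthogonal
projections of $L^2(\mu)$ onto increasing spline spaces of order $k\ge2$ with
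arbitrary knots. Let $X$ have the Radon-Nikod\'{y}m property. We prove that every
bounded sequence $(g_n)$ in $L^2_X(\mu)$ with $g_n=P_ng_{n+1}$ converges almost
everywhere with respect to the absolutely continuous and the discrete part of
$\mu$. In particular, the orthonormal spline system of every weight is a
convergence system. Neither restriction can be removed. For each $p<2$ the theorem
fails in $L^p$ for a weight that is bounded above and below. For each $k\ge2$ there
are a singular continuous measure $\mu$ and a continuous function $f$ such that
$P_nf$ diverges $\mu$-almost everywhere.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we determine how the convergence of spline projections depends on the
underlying measure. Our model is the theory of martingales, where the measure plays
no role. The following two statements hold on every filtered probability space
$(\Omega,(\cA_n),\mu)$; see \cite{DiestelUhl1977}. Here $X$ is a Banach space.
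\begin{itemize}
\item[(M1)] If $f\in L^1_X(\mu)$, then $\bE(f|\cA_n)$ converges $\mu$-a.e.
\item[(M2)] If $X$ has the Radon-Nikod\'{y}m property (RNP), then every martingale
that is bounded in $L^1_X(\mu)$ converges $\mu$-a.e.
\end{itemize}

We now describe the corresponding objects for splines. Fix $k\ge2$. A \emph{grid}
$\Delta$ is a finite family of knots in $(0,1)$, none repeated more than $k-1$
times. We write $S(\Delta)$ for the space of splines of order $k$ (degree $k-1$) on
$[0,1]$ with these knots. Given a finite Borel measure $\mu$ on $[0,1]$, let
$P_\Delta$ be the orthogonal projection of $L^2(\mu)$ onto $S(\Delta)$. It has a
bounded kernel of finite rank, so it also acts on $L^1_X(\mu)$. For a sequence of
grids $(\Delta_n)$ we abbreviate $S_n=S(\Delta_n)$ and $P_n=P_{\Delta_n}$. When
$\mu$ is Lebesgue measure $\lambda$, the analogy with martingales is complete.
\begin{itemize}
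\item[(S1)] The norm of $P_\Delta$ on $L^1$ and on $L^\infty$ is bounded by a
constant depending only on $k$ (Shadrin \cite{Shadrin2001}).
\item[(S2)] If the mesh width of $\Delta_n$ tends to zero, then $P_nf\to f$ a.e.\
for all $f\in L^1$ (Passenbrunner and Shadrin \cite{PassenbrunnerShadrin2014}).
\item[(S3)] If the grids increase and $X$ has the RNP, then every bounded sequence
$(g_n)$ in $L^1_X$ with $g_n=P_ng_{n+1}$ converges a.e.\ (M\"uller and
Passenbrunner \cite{MuellerPassenbrunner2020}).
\end{itemize}
See \cite{Passenbrunner2018} for the converse of (S3) and \cite{Passenbrunner2021}
for tensor products.

Much less is known for other measures. Keryan and Passenbrunner
\cite{KeryanPassenbrunner2020} extended (S1) to continuous, strictly positive
weights. For weights that are merely bounded above and below, (S1) is known when the
knots are quasi-uniform; see Huang \cite{Huang2003}. The proofs of (S2) and (S3)
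rest on (S1), and we shall see that for arbitrary knots (S1) is false for such
weights. Our main theorem shows that convergence nevertheless persists, without any
condition on the weight or on the knots. We write
$\mu=\mu_{ac}+\mu_{pp}+\mu_{sc}$ for the decomposition of $\mu$ into its absolutely
continuous, discrete and singular continuous parts.

\begin{thm}[Spline Convergence Theorem for Measures]\label{thm:main}
Let $\mu$ be a finite Borel measure on $[0,1]$, let $(\Delta_n)$ be increasing
grids, and let $X$ have the RNP. Suppose that
\begin{enumerate}
\item $\sup_n\|g_n\|_{L^2_X(\mu)}<\infty$,
\item $P_mg_n=g_m$ whenever $m\le n$.
\end{enumerate}
Then $(g_n)$ converges in $X$ almost everywhere with respect to
$\mu_{ac}+\mu_{pp}$.
\end{thm}
\noindent
If $\mu=w\lambda$ with any integrable $w\ge0$, we thus obtain convergence
$\mu$-a.e. The weight may be unbounded, and it may vanish on a dense open set. To
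our knowledge the result is new even for $X=\bR$, $k=2$ and weights bounded above and
below. The first stage of the proof is an analogue of (S2), which does not require
nested grids and identifies the points of convergence. Put
$B(x,\rho)=[x-\rho,x+\rho]\cap[0,1]$.

\begin{thm}\label{thm:pointwise}
Let $X$ be any Banach space, let $f\in L^2_X(\mu)$, and let $(\Delta_n)$ be grids
whose mesh width tends to zero. Then $P_nf(x)\to f(x)$ at every $x\in(0,1)$ for
which there is a number $w>0$ such that, as $\rho\to0$,
\[
|\mu-w\lambda|(B(x,\rho))=o(\rho),\qquad
\int_{B(x,\rho)}\|f-f(x)\|_X^2\dif\mu=o(\rho).
\]
In particular, $P_nf\to f$ almost everywhere with respect to $\mu_{ac}$.
\end{thm}

Theorem~\ref{thm:main} differs from (M2) in two respects: it is stated in $L^2$, and
it omits $\mu_{sc}$. Both differences are unavoidable, for every order $k\ge2$.

\begin{thm}\label{thm:p}
Let $1\le p<2$. Each of the following occurs for some measure $\mu=w\lambda$ with
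$0<\inf w\le\sup w<\infty$, some increasing grids and some $f\in L^p(\mu)$.
\begin{enumerate}
\item The sequence $(P_nf)$ is bounded in $L^p(\mu)$ and diverges a.e.
\item The mesh width tends to zero, and $\sup_n|P_nf|=\infty$ on a set of positive
measure.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:singular}
There are a singular continuous probability measure $\mu$, increasing grids of
simple knots with mesh width tending to zero, and a function $f\in C[0,1]$ such that
\[
\limsup_{n\to\infty}|P_nf|=\infty\qquad\mu\text{-almost everywhere.}
\]
\end{thm}
\noindent
For $k=2$ this is a general Franklin system that fails to be a convergence system.
So the independence of the measure in (M1) is lost as soon as one passes from
piecewise constant to continuous piecewise linear functions.

As in \cite{KeryanPassenbrunner2020}, the positive results come from a comparison
with the projection for Lebesgue measure. In our situation, however, $\mu$ is close
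to a multiple of $\lambda$ only on intervals that are not too short compared with
their distance from $x$. On the remaining knot intervals $P_\Delta f$ may be
arbitrarily large. We control their influence by a local energy estimate of
Caccioppoli type, and this is where $L^2$ enters. Theorem~\ref{thm:singular} rests
on a recursive construction in which splines imitate an electrical network. The
final passage from a finite example to divergence follows the classical pattern of
Menshov's examples; see \cite{KashinSaakyan1989}.

\subsection*{Organization.}
Section~\ref{sec:prelims} lists the results that we quote. Section~\ref{sec:energy}
contains the energy estimate. From it we derive Theorem~\ref{thm:pointwise} in
Section~\ref{sec:convFunction} and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Theorem~\ref{thm:p} is proved in Section~\ref{sec:p}.
Section~\ref{sec:construction} gives the recursive construction, which is applied in
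Section~\ref{sec:singular} to prove Theorem~\ref{thm:singular}.

\section{Preliminaries}\label{sec:prelims}
\subsection{Measures and maximal operators}
We use the RNP in the following form \cite{DiestelUhl1977}: every $\mu$-continuous
$X$-valued measure of bounded variation has a density in $L^1_X(\mu)$. We also need
the differentiation theorem of Lebesgue and Besicovitch; see \cite{Mattila1995}. Its
vector valued form follows by applying the scalar one to $\|g-y\|_X^2$ for $y$ in a
countable set that is dense in the range of $g$.

\begin{thm}\label{thm:diff}
Let $w$ be the density of $\mu_{ac}$ and let $g\in L^2_X(\mu)$. Then
\begin{enumerate}
\item $|\mu-w(x)\lambda|(B(x,\rho))=o(\rho)$ for $\lambda$-a.e.\ $x$,
\item $\int_{B(x,\rho)}\|g-g(x)\|_X^2\dif\mu=o(\rho)$ for $\mu_{ac}$-a.e.\ $x$.
\end{enumerate}
\end{thm}
By (1), if $\nu$ is a finite measure and $A$ is a Borel set, then
$\nu(B(x,\rho)\setminus A)=o(\rho)$ for $\lambda$-a.e.\ $x\in A$. We call
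$x\in(0,1)$ a \emph{density point} of $\mu$ if
$|\mu-w\lambda|(B(x,\rho))=o(\rho)$ for some number $w>0$. Thus $\mu_{ac}$-almost
every point is a density point.

\begin{thm}[Banach's principle, {\cite[Chapter 1]{Garsia1970}}]\label{thm:banach}
Let $(T_n)$ be bounded operators on $L^p(\mu)$ such that $\sup_n|T_nf|<\infty$ a.e.\
for every $f\in L^p(\mu)$. Then $\sup_n|T_nf|\to0$ in measure as $\|f\|_p\to0$.
\end{thm}

\subsection{Spline spaces}
Our references are \cite{DeVoreLorentz1993,Schumaker2007}. Constants implied by
$\lesssim$ depend only on $k$, and $|I|$ is the length of an interval $I$.

Let $(N_i)$ be the B-spline basis of $S(\Delta)$, so that $N_i\ge0$ and
$\sum_iN_i=1$. Let $E_i=\supp N_i$, and let $E_{ij}$ be the convex hull of
$E_i\cup E_j$. No point lies in more than $2k$ of the intervals $E_i$. If $J_i$ is a
longest knot interval in $E_i$, then $|J_i|\ge|E_i|/k$, and the local stability of
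the basis says that
\begin{equation}\label{eq:stability}
|c_i|\lesssim\max_{J_i}|s|\qquad\text{for } s=\sum_jc_jN_j .
\end{equation}
Let $(N_i^*)$ be the basis of $S(\Delta)$ that is dual to $(N_i)$ with respect to
\emph{Lebesgue} measure.

\begin{thm}[\cite{PassenbrunnerShadrin2014}]\label{thm:gram}
There is $q\in(0,1)$, depending only on $k$, such that
$N_i^*=\sum_ja_{ij}N_j$ with $|a_{ij}|\lesssim q^{|i-j|}/|E_{ij}|$.
\end{thm}

\begin{thm}[Schoenberg--Whitney, {\cite[Section 4.8]{Schumaker2007}}]\label{thm:sw}
Let $\Delta$ consist of simple knots $\tau_1<\dots<\tau_l$. Let
$x_1\le\dots\le x_{k+l}$ be points of $[0,1]\setminus\Delta$, each occurring at most
twice, where a repetition stands for the first derivative. If
$x_j<\tau_j<x_{j+k}$ for $1\le j\le l$, then interpolation at these points from
$S(\Delta)$ is uniquely solvable.
\end{thm}

For distinct $\tau_1,\dots,\tau_k$ the functions $(t-\tau_j)^{k-1}$ span the
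polynomials of order $k$. Hence any two such polynomials can be joined by a spline
across $k$ simple knots.

A nonzero spline may vanish $\mu$-a.e. In that case $P_\Delta f$ is represented by
several splines, and our pointwise statements hold for each of them.

\section{An energy estimate}\label{sec:energy}
Let $x$ be a density point of $\mu$. Multiplying $\mu$ by a constant does not change
$P_\Delta$, so we assume that $w=1$. Put
\[
B_\rho=B(x,\rho),\qquad\sigma=|\mu-\lambda|,\qquad
\varepsilon(\rho)=\sup_{0<r\le\rho}\frac{\sigma(B_r)}{r}.
\]
Then $\varepsilon(\rho)\to0$ as $\rho\to0$. Let $\varepsilon_0\in(0,1)$ be a small
number, depending only on $k$, to be fixed below. Choose $\rho_0$ with
$[x-\rho_0,x+\rho_0]\subset[0,1]$ and $\varepsilon(\rho_0)\le\varepsilon_0$. Let
$0<\rho_1\le\rho_0/2$, and let $\Delta$ be a grid such that
\begin{equation}\label{eq:admissible}
|E_i|\le\rho_0/2\qquad\text{whenever }E_i\cap B_{\rho_1}\ne\emptyset.
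\end{equation}
The letter $C$ denotes constants that may depend on $k,\mu,x,\rho_1$, but not on
$\Delta$ or on the function being projected. Note that $(\lambda+\mu)(B_\rho)$ is at
most $5\rho$ for $\rho\le\rho_0$ and at most $C\rho$ for all $\rho$.

Let $f\in L^2(\mu)$ be real valued, let $u=P_\Delta f=\sum_ic_iN_i$, and put
\[
F=\sup_{\rho>0}\frac1\rho\int_{B_\rho}f^2\dif\mu,\qquad
U=\sup_{\rho>0}\frac1\rho\int_{B_\rho}u^2\dif\mu .
\]
We assume that $F<\infty$. Since $u$ is bounded, $U<\infty$. Taking $\rho=1$ shows
that $\int u^2\dif\mu\le\int f^2\dif\mu\le F$. Our aim is to prove $U\le CF$.

There is $\eta\in(0,1)$, depending only on $k$, such that
$\int_Js^2\dif\lambda\ge2k\eta|J|\max_Js^2$ for all intervals $J$ and all
polynomials $s$ of order $k$. We call the index $i$ \emph{regular} if
$\sigma(E_i)\le\eta|E_i|$. In that case
\[
\int_{J_i}u^2\dif\mu\ge\int_{J_i}u^2\dif\lambda-\sigma(E_i)\max_{J_i}u^2
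\ge\eta|E_i|\max_{J_i}u^2 ,
\]
and \eqref{eq:stability} gives
\begin{equation}\label{eq:regular}
c_i^2\,(\lambda+\mu)(E_i)\lesssim\int_{E_i}u^2\dif\mu\qquad(i\text{ regular}).
\end{equation}
Nothing can be said about the other coefficients, so we discard them. Let $Z$ be the
union of the supports $E_i$ with irregular $i$, and define
\[
v=\sum_{i\text{ regular}}c_iN_i,\qquad\omega=v\lambda-u\mu,\qquad
m(\rho)=\frac1\rho\Big(\int_{B_\rho}|f|\dif\mu+|\omega|(B_\rho)\Big).
\]
The spline $N_i^*$ is orthogonal to $u-f$ in $L^2(\mu)$. For regular $i$ we therefore
have
\[
c_i=\int N_i^*v\dif\lambda=\int N_i^*f\dif\mu+\int N_i^*\dif\omega .
\]
If $E_i$ meets $B_r$, where $r\ge0$, then $E_{ij}\subset B_{r+|E_{ij}|}$. So
Theorem~\ref{thm:gram} yields, for such regular $i$,
\begin{equation}\label{eq:coefficient}
|c_i|\lesssim\Big(1+\frac r{|E_i|}\Big)\sum_jq^{|i-j|}\,m(r+|E_{ij}|).
\end{equation}

\begin{lem}\label{lem:omega}
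Let $\varepsilon_0\le\eta/2$. Then $x\notin Z$, and for $\rho\le\rho_1$,
\[
(\lambda+\mu)(Z\cap B_\rho)\lesssim\rho\,\varepsilon(2\rho),\qquad
|\omega|(B_\rho)\lesssim\rho\,\big(\varepsilon(2\rho)U\big)^{1/2}.
\]
Moreover, $\sup_{\rho>0}m(\rho)\lesssim(\varepsilon_0U)^{1/2}+CF^{1/2}$.
\end{lem}
\begin{proof}
Let $\rho\le\rho_1$ and suppose that $E_i$ meets $B_\rho$. If $|E_i|\ge\rho$, then
$E_i\subset B_{2|E_i|}$, and \eqref{eq:admissible} gives
$\sigma(E_i)\le2\varepsilon_0|E_i|$. So $i$ is regular. Letting $\rho\to0$ we see
that $x\notin Z$. We also see that the irregular supports meeting $B_\rho$ lie in
$B_{2\rho}$. Each of them satisfies $(\lambda+\mu)(E_i)\lesssim\sigma(E_i)$, and
their overlap is bounded. This proves the first estimate.

By convexity, $v^2\le\sum_{i\text{ regular}}c_i^2N_i$. Consider the terms whose
support meets $B_\rho$. By \eqref{eq:regular}, those with $|E_i|\le\rho$ have total
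$(\lambda+\mu)$-integral $\lesssim\int_{B_{2\rho}}u^2\dif\mu\le2\rho U$. For those
with $|E_i|>\rho$, the inclusion $E_i\subset B_{2|E_i|}$ and \eqref{eq:regular} give
$c_i^2\lesssim U$. Hence
\[
\int_{B_\rho}v^2\dif(\lambda+\mu)\lesssim\rho U .
\]
Now $\omega=v(\lambda-\mu)-(u-v)\mu$, and $u-v$ vanishes outside $Z$. By the
Cauchy--Schwarz inequality,
\[
|\omega|(B_\rho)\lesssim(\rho U)^{1/2}
\big(\sigma(B_\rho)+\mu(Z\cap B_\rho)\big)^{1/2},
\]
which proves the second estimate.

Finally, \eqref{eq:regular} implies $\int v^2\dif\lambda\lesssim F$, so that
$|\omega|([0,1])\le CF^{1/2}$. This controls $|\omega|(B_\rho)/\rho$ for
$\rho>\rho_1$. Since $\int_{B_\rho}|f|\dif\mu\le C\rho F^{1/2}$ for all $\rho$, the
bound for $m$ follows.
\end{proof}

\begin{prop}\label{prop:energy}
If $\varepsilon_0$ is sufficiently small, depending only on $k$, then $U\le CF$.
\end{prop}
\begin{proof}
For $\rho>\rho_1/2$ we have $\rho^{-1}\int_{B_\rho}u^2\dif\mu\le2F/\rho_1$. So let
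$\rho\le\rho_1/2$.

\textsc{Step 1:} (Localization.) Let $\xi_-\in(x-2\rho,x-\rho)$ and
$\xi_+\in(x+\rho,x+2\rho)$ be points that are not knots. Put $D=[\xi_-,\xi_+]$ and
$\Gamma(\xi)=\{i:\xi\in E_i\}$. On $D$ we have $u=s+z$, where
\[
s=\sum_{E_i\subset D}c_iN_i,\qquad
z=\sum_{i\in\Gamma(\xi_-)\cup\Gamma(\xi_+)}c_iN_i .
\]
The spline $s$ is supported in $D$ and is orthogonal to $u-f$ in $L^2(\mu)$. Since
$z-f=(u-f)-s$ on $D$, it follows that
$\int_D(u-f)^2\dif\mu\le\int_D(z-f)^2\dif\mu$. Therefore
\begin{equation}\label{eq:cacc}
\int_{B_\rho}u^2\dif\mu\lesssim\rho F+
\sum_{i\in\Gamma(\xi_-)\cup\Gamma(\xi_+)}c_i^2\,\mu(E_i\cap B_{2\rho}).
\end{equation}

\textsc{Step 2:} (Choice of $\xi_\pm$.) Let $\delta\in(0,1)$, and call $i$
\emph{short} if $|E_i|\le\delta\rho$. By Lemma~\ref{lem:omega}, the set
$G=(x+\rho,x+2\rho)\setminus Z$ has measure at least $\rho/2$ if $\varepsilon_0$ is
small. For $\xi\in G$ all indices in $\Gamma(\xi)$ are regular, so
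\eqref{eq:regular} gives
\[
\int_G\sum_{\substack{i\in\Gamma(\xi)\\ i\text{ short}}}c_i^2\mu(E_i)\dif\xi
\lesssim\delta\rho\int_{B_{3\rho}}u^2\dif\mu\lesssim\delta\rho^2U .
\]
We can thus choose $\xi_+\in G$ so that the short indices in $\Gamma(\xi_+)$
contribute $\lesssim\delta\rho U$ to \eqref{eq:cacc}. We choose $\xi_-$ in the same
way.

\textsc{Step 3:} (The long supports.) At most $2k$ indices remain in
\eqref{eq:cacc}. They are regular and satisfy $|E_i|>\delta\rho$. By
\eqref{eq:coefficient} with $r=2\rho$ and Lemma~\ref{lem:omega},
\[
c_i^2\lesssim\delta^{-2}\sup_{t>0}m(t)^2\lesssim\delta^{-2}(\varepsilon_0U+CF).
\]
Altogether,
\[
\frac1\rho\int_{B_\rho}u^2\dif\mu\lesssim
\big(\delta+\delta^{-2}\varepsilon_0\big)U+\delta^{-2}CF .
\]
Choose first $\delta$ and then $\varepsilon_0$, depending only on $k$, so that the
term with $U$ is at most $U/2$, implied constant included. Then $U\le U/2+CF$. As
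$U$ is finite, the proposition follows.
\end{proof}

\section{Convergence of $P_nf$}\label{sec:convFunction}
We say that the grids $(\Delta_n)$ \emph{shrink at} $x$ if for every $\rho>0$ there
is $\rho'>0$ such that, for all large $n$, every B-spline support of $\Delta_n$
meeting $B(x,\rho')$ has length at most $\rho$. This holds at every point if the
mesh width tends to zero. It also holds if the grids increase and their knots
accumulate at $x$ from both sides.

\begin{prop}\label{prop:uniform}
Let $x$ be a density point of $\mu$ at which $(\Delta_n)$ shrinks. Let $\beta$ be a
bounded function on $(0,\infty)$ with $\beta(\rho)\to0$ as $\rho\to0$. Then
$P_nf(x)\to0$, uniformly for all real valued $f$ satisfying
\[
\int_{B(x,\rho)}f^2\dif\mu\le\rho\,\beta(\rho)\qquad\text{for all }\rho>0.
\]
\end{prop}
\begin{proof}
Choose $\rho_0$ as in Section~\ref{sec:energy}, and then $\rho_1$ so that
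\eqref{eq:admissible} holds for all large $n$. We have $F\le\sup\beta$. By
Lemma~\ref{lem:omega} and Proposition~\ref{prop:energy}, the function $m$ is bounded
independently of $n$ and $f$, and
\[
m(\rho)\le C\big(\beta(\rho)+\varepsilon(2\rho)\sup\beta\big)^{1/2},
\qquad\rho\le\rho_1 .
\]
Hence $m\le m^*$ for a bounded nondecreasing function $m^*$, independent of $n$ and
$f$, with $m^*(\rho)\to0$ as $\rho\to0$.

The value $P_nf(x)$ is a convex combination of the coefficients $c_i$ with
$x\in E_i$. These indices are regular because $x\notin Z$. So
\eqref{eq:coefficient} with $r=0$ gives
\[
|P_nf(x)|\lesssim\max_{i:\,x\in E_i}\sum_jq^{|i-j|}m^*(|E_{ij}|).
\]
Consecutive supports intersect. By induction on $l$, the shrinking condition
therefore implies that $\max\{|E_{ij}|:x\in E_i,\ |i-j|\le l\}\to0$ as $n\to\infty$,
for each fixed $l$. Dominated convergence completes the proof.
\end{proof}

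\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
We may regard $X$ as a real space. The projections reproduce constants. Apply
Proposition~\ref{prop:uniform} to the functions $x^*(f-f(x))$, where $x^*$ runs
through the unit ball of $X^*$, with
$\beta(\rho)=\rho^{-1}\int_{B(x,\rho)}\|f-f(x)\|_X^2\dif\mu$. This gives
$\|P_nf(x)-f(x)\|_X\to0$. The last assertion follows from Theorem~\ref{thm:diff}.
\end{proof}

\section{Proof of the Spline Convergence Theorem for Measures}\label{sec:proof}
Let $(g_n)$ be as in Theorem~\ref{thm:main}. We represent each $g_n$ by an
$X$-valued spline. Let $W$ be the closure of $\bigcup_nS_n$ in $L^2(\mu)$. As in
\cite{MuellerPassenbrunner2020}, we encode the sequence by the operator
\[
Ts=\int g_ns\dif\mu,\qquad s\in S_n .
\]
It is well defined by (2), and by (1) it extends to a bounded operator $T:W\to X$.

For $x^*$ in the unit ball of $X^*$, the sequence $(x^*g_n)$ is bounded in
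$L^2(\mu)$ and has orthogonal increments. It therefore converges to some
$f_{x^*}\in W$, and
\[
x^*g_n=P_nf_{x^*},\qquad x^*Ts=\int f_{x^*}s\dif\mu\quad(s\in W).
\]
Let $\nu$ be a weak* limit of a subsequence of the measures $\|g_n\|_X^2\,\mu$.
Testing with nonnegative continuous functions shows that
\begin{equation}\label{eq:domination}
f_{x^*}^2\,\mu\le\nu .
\end{equation}
Finally, let $A$ be the Borel set of points at which the knots accumulate from both
sides.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsc{Part 1:} (Atoms, and points outside $A$.) Suppose that evaluation at $x$ is
bounded on $\bigcup_nS_n$ in the norm of $L^2(\mu)$. Then it is represented by some
$K\in W$, and
\[
g_n(x)=\int g_nK\dif\mu=T(P_nK)\longrightarrow TK .
\]
This applies to every atom of $\mu$. It also applies to every point of an open
interval that contains no knot and has positive $\mu_{ac}$-measure, because all our
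splines are polynomials of order $k$ on such an interval. All but countably many
points outside $A$ lie in an open interval without knots. So $(g_n)$ converges
$\mu_{pp}$-a.e., and $\mu_{ac}$-a.e.\ outside $A$.

\textsc{Part 2:} (The limit on $A$.) This step follows the idea of
\cite[Lemma 6.1]{MuellerPassenbrunner2020}. Let $x\in A$. The sum of those B-splines
of $\Delta_n$ whose support meets $[0,x]$ converges boundedly and pointwise to
$\charfun_{[0,x]}$. Hence $\charfun_{[0,x]}\in W$. By the $\pi$-$\lambda$ theorem,
$\charfun_E\in W$ for all $E$ in the $\sigma$-algebra $\cA$ generated by these
intervals.

The nondecreasing function $\tau(y)=\inf(\{x\in A:x\ge y\}\cup\{1\})$ is
$\cA$-measurable, and $\tau(x)=x$ on $A$. Let $A_0$ be the set of $x\in A$ with
$\tau^{-1}(x)=\{x\}$. Then $A\setminus A_0$ is countable. Every Borel set
$E\subset A_0$ equals $\tau^{-1}(E)$ and so belongs to $\cA$. Thus
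$E\mapsto T\charfun_E$ is a vector measure on the Borel subsets of $A_0$. By
\eqref{eq:domination},
\[
\|T\charfun_E\|_X\le\big(\nu(E)\mu(E)\big)^{1/2}.
\]
It is therefore $\mu$-continuous and of bounded variation, and by the RNP it has a
density $g$. For each $x^*$ we have $x^*g=f_{x^*}$ $\mu$-a.e.\ on $A_0$. Using a
countable norming set for the range of $g$, we deduce from \eqref{eq:domination}
that $\|g\|_X^2\,\mu\le\nu$ on $A_0$. We put $g=0$ outside $A_0$, so that
$g\in L^2_X(\mu)$.

\textsc{Part 3:} (Convergence on $A$.) Let $x\in A_0$ and $B=B(x,\rho)$. For
$\|x^*\|\le1$,
\[
\int_B\big(f_{x^*}-x^*g(x)\big)^2\dif\mu\le\int_B\|g-g(x)\|_X^2\dif\mu
+2\nu(B\setminus A_0)+2\|g(x)\|_X^2\,\mu(B\setminus A_0).
\]
The right hand side does not depend on $x^*$. By Theorem~\ref{thm:diff}, for
$\mu_{ac}$-a.e.\ $x\in A_0$ it is $o(\rho)$ and $x$ is a density point. The grids
shrink at $x$. So Proposition~\ref{prop:uniform} shows that
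$x^*g_n(x)-x^*g(x)\to0$ uniformly for $\|x^*\|\le1$. This means that
$g_n(x)\to g(x)$ in $X$.
\end{proof}

\section{Divergence below $L^2$}\label{sec:p}
It suffices to prove Theorem~\ref{thm:p} for $1<p<2$. Put $I_j=[2^{-j-1},2^{-j}]$
for $j\ge0$. Let $\Delta_n$ consist of the knots $2^{-1},\dots,2^{-n}$, each with
multiplicity $k-1$, so that $S_n$ consists of all continuous piecewise polynomials
of order $k$ with these breakpoints. Let $\mathcal S$ be the space of continuous
functions on $(0,1]$ that are polynomials of order $k$ on every $I_j$.

The \emph{truncation} $\varphi_n\in S_n$ of $\varphi\in\mathcal S$ agrees with
$\varphi$ on $[2^{-n+1},1]$, is affine on $I_{n-1}$, and vanishes on $[0,2^{-n}]$.
If $\varphi\in L^r$ with $1\le r<\infty$, then $\varphi_n\to\varphi$ in $L^r$, by the
equivalence of norms on polynomials.

\begin{lem}\label{lem:chi}
There are a weight $w$, bounded above and below, and $\chi\in\mathcal S\cap L^p$ such
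that $\chi(1)=1$, $\chi\ne0$ a.e., and $\int\chi sw\dif\lambda=0$ for all
$s\in\bigcup_nS_n$.
\end{lem}
\begin{proof}
Choose a polynomial $\pi$ of degree $k-1$, with $k-1$ simple zeros in $(1/2,1)$ and
$\pi(1)=1$, such that $\gamma=\pi(1/2)$ satisfies
\[
2^{1/2}<|\gamma|<2^{1/p}.
\]
This is possible because $|\pi(1/2)|$ takes all positive values as the zeros vary.

We claim that every linear functional $L$ on the polynomials of order $k$ with
$L(\pi)>0$ has the form $L(s)=\int_{I_0}\pi sw\dif\lambda$ with a continuous $w>0$ on
$I_0$. The functionals of this form constitute an open convex cone. If $L$ did not
belong to it, there would be a polynomial $s\ne0$ with $L(s)\le0$ and $\pi s\ge0$ on
$I_0$. Such an $s$ vanishes at the zeros of $\pi$, so it is a positive multiple of
$\pi$. This contradicts $L(\pi)>0$.

The claim applies to
\[
L_0(s)=\tfrac\gamma2\,s(\tfrac12),\qquad L_1(s)=\tfrac\gamma2\,s(\tfrac12)-s(1),
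\]
since $L_0(\pi)>L_1(\pi)=\gamma^2/2-1>0$. Let $w_0,w_1$ be the corresponding weights.
For $t\in I_j$ define
\[
\chi(t)=\gamma^j\pi(2^jt),\qquad w(t)=w_{\min(j,1)}(2^jt).
\]
Then $\chi\in\mathcal S$, and $\chi\in L^p$ because $|\gamma|^p<2$. For
$s\in\bigcup_nS_n$ and $j\ge1$,
\[
\int_{I_j}\chi sw\dif\lambda
=\big(\tfrac\gamma2\big)^{j+1}s(2^{-j-1})-\big(\tfrac\gamma2\big)^js(2^{-j}).
\]
For $j=0$ the same holds without the last term. The sum over $j$ telescopes to zero,
because $|\gamma|<2$.
\end{proof}

For $\mu=w\lambda$ we thus have $P_n\chi=0$ for all $n$, although $\chi$ lies in the
$L^p$-closure of $\bigcup_nS_n$. Hence the operators $P_n$ are not uniformly bounded
on $L^p$. By interpolation and duality, (S1) fails for this weight.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
\textsc{Part 1.} Let $\mu=w\lambda$. For fixed $n$ we have
$\chi_m-P_n\chi_m\to\chi$ in $L^p$ as $m\to\infty$. So we can choose
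$n_1<n_2<\cdots$ such that
\[
d_j=\chi_{n_{j+1}}-P_{n_j}\chi_{n_{j+1}}\qquad\text{satisfies}\qquad
\|d_j-\chi\|_p\le2^{-j}.
\]
Put $f=\sum_j(-1)^j(d_j-\chi)\in L^p$. Since $P_{n_i}d_j$ equals $d_j$ for $j<i$ and
$0$ for $j\ge i$,
\[
P_{n_i}f=\chi\sum_{j<i}(-1)^j+\sum_{j<i}(-1)^j(d_j-\chi).
\]
The last sum converges a.e.\ and in $L^p$. The first term alternates between $0$ and
$-\chi$. This proves (1) for the grids $(\Delta_{n_i})$.

\textsc{Part 2.} Choose a sequence of disjoint closed intervals in $(0,1)$, called
\emph{zones}, whose union is dense and has measure at most $1/2$. Let the density of
$\mu$ be an increasing affine copy of $w$ on each zone, and $1$ elsewhere. We claim
that for every $\varepsilon>0$, every grid $\Delta$ is contained in a grid $\Delta'$
for which there is a function $f$ with
\begin{equation}\label{eq:badf}
\|f\|_p^p\le64\varepsilon,\qquad
\lambda\{|P_{\Delta'}f|\ge c/\varepsilon\}\ge1/32 ,
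\end{equation}
where $c>0$ depends only on $k$. Apply this repeatedly with $\varepsilon\to0$, adding
further knots in between so that the mesh width tends to zero. Then (2) follows from
Theorem~\ref{thm:banach}.

To prove the claim, remove from $(0,1)$ the knots of $\Delta$ and the zones that
contain one of them. Finitely many open intervals remain, of total length at least
$1/2$. In each of them select a zone $J$ that lies in its left half. Let $z_J$ be
the right endpoint of $J$, and let $I_J$ be the part of the interval to the right of
$z_J$. Then $\sum_J|I_J|\ge1/4$. Let $\Delta^{(n)}$ arise from $\Delta$ by adding,
for every selected $J$, the knot $z_J$ with multiplicity $k-1$ and the copy of
$\Delta_n$ in $J$.

Fix $J$, and let $K_n\in S(\Delta^{(n)})$ represent evaluation at $z_J$, so that
$P_{\Delta^{(n)}}f(z_J)=\int K_nf\dif\mu$. We show that $\|K_n\|_{p'}\to\infty$,
where $p'=p/(p-1)$. All our splines are polynomials on $I_J$, so evaluation at $z_J$
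is uniformly bounded in $L^2(\mu)$. Hence $K_n$ converges in $L^2(\mu)$ to some
$K\neq0$, and $K(z_J)=\int K^2\dif\mu>0$. Identify $J$ with $[0,1]$. Then
$K\in\mathcal S$ and $K(1)>0$. Moreover $K$ is orthogonal to the truncations of every
$\varphi\in\mathcal S$ with $\varphi(1)=0$, because these extend by zero to splines
that vanish at $z_J$. If $\|K_n\|_{p'}$ did not tend to infinity, then $K\in L^{p'}$
by Fatou's lemma. Truncating $\chi-K/K(1)$ and $K$, respectively, we would get
\[
\int_0^1K\Big(\chi-\frac K{K(1)}\Big)w\dif\lambda=0,\qquad
\int_0^1K\chi w\dif\lambda=0 .
\]
This forces $K=0$ on $J$, a contradiction.

So for $\Delta'=\Delta^{(n)}$ with large $n$ there are functions $f_J$ with
$\sum_J\|f_J\|_p^p\le\varepsilon$ and $P_{\Delta'}f_J(z_J)=1/\varepsilon$. Being a
polynomial on $I_J$, the function $P_{\Delta'}f_J$ has modulus at least
$c/\varepsilon$ on half of $I_J$. Let $f=\sum_J\pm f_J$ with independent random
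signs. At each of these points, $|P_{\Delta'}f|\ge c/\varepsilon$ with probability at
least $1/2$. Hence the measure in \eqref{eq:badf} has expectation at least $1/16$,
and it is at least $1/32$ with probability at least $1/32$. Since $p\le2$, the
expectation of $\|f\|_p^p$ is at most $\varepsilon$. By Markov's inequality, some
choice of signs satisfies \eqref{eq:badf}.
\end{proof}

\section{A spline construction}\label{sec:construction}
A \emph{scheme} consists of a finitely supported measure $\mu$ on $(0,1)$ and
finitely many grids $\Delta_0\subset\dots\subset\Delta_N$. Its \emph{energies} are
\[
e_n=\min\Big\{\int u^2\dif\mu:\ u\in S(\Delta_n),\ u(0)=1\Big\},
\]
and $u_n$ denotes a minimizer. The values of $u_n$ on $\supp\mu$ are uniquely
determined, and $e_n$ is nonincreasing. We shall construct schemes with $e_0<1$ in
which $\max_n|u_n|$ is large on a set of large measure.

It helps to think of $e_n$ as the conductance of an electrical network that is
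dismantled in the course of time. The following lemma puts a resistor and a
transformer in front of each of $M$ networks, connects the results in parallel, and
dismantles them one after the other.

\begin{lem}\label{lem:compose}
For $1\le i\le M$, let a scheme with measure $\mu^i$, grids $\Delta^i_n$, energies
$e^i_n$ and minimizers $u^i_n$ be given. Let $m,c_1,\dots,c_M>0$ and put
\[
\theta_{i,n}=\frac m{m+c_i^2e^i_n}.
\]
Then there is a scheme whose grids are indexed by the pairs $(i,n)$ in lexicographic
order, and whose measure contains, on disjoint sets, masses $m$ at points
$a_1,\dots,a_M$ and a copy of every $\mu^i$. It can be chosen so that the following
hold up to arbitrarily small errors:
\begin{enumerate}[(a)]
\item $e_{i,n}=(M-i+1-\theta_{i,n})m$,
\item $u_{i,n}(a_i)=1-\theta_{i,n}$, and $u_{i,n}(a_j)=1$ for $j>i$,
\item $|u_{i,n}|=c_i\theta_{i,n}|u^i_n|$ on the copy of $\supp\mu^i$,
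\item $u_{i,n}=0$ at all other points of the support.
\end{enumerate}
\end{lem}
\begin{proof}
\textsc{Step 1:} (The points.) Put $a_0=1/2$, and fix a set $Y$ of $k-2$ points in
$(1/4,1/2)$. The positive numbers $a_1,a_2,\dots,a_M$ are chosen in this order, each
sufficiently small in terms of its predecessors.

Suppose that $a_0,\dots,a_{i-1}$ have been chosen. Put $t_i=a_{i-1}/2$ and
$Y_i=Y\cup\{a_0,\dots,a_{i-1}\}$. Let $V_i$ be the space of splines with the simple
knots $t_i<\dots<t_1$. It has dimension $k+i$, and $Y_i$ has $k+i-2$ points. An
element of $V_i$ is uniquely determined by arbitrary values on $\{0\}\cup Y_i$
together with any one of the following data: its derivative at $0$, its derivative at
$a_0$, or its value at a point of $(0,t_i)$. Indeed, in all three cases the ordered
points and knots satisfy $x_j<\tau_j<x_{j+2}$, so Theorem~\ref{thm:sw} applies.

In particular, there is $\psi_i\in V_i$ that vanishes on $\{0\}\cup Y_i$ and has
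$\psi_i'(0)=1$, and this function satisfies $\psi_i'(a_0)\ne0$. We now choose
$a_i<t_i$ and put
\[
b_i=c_ia_i/|\psi_i'(a_0)| .
\]
We require $3b_i<b_{i-1}$, where $b_0=1/2$.

\textsc{Step 2:} (The scheme.) Transfer the $i$th given scheme to
$[a_0+b_i,a_0+2b_i]$ by the increasing affine map, leaving its masses unchanged. The
new measure consists of these copies, masses $m$ at $a_1,\dots,a_M$, unit masses on
$Y$, and a large mass $H$ at $a_0$. The grid with index $(i,n)$ consists of
\begin{itemize}
\item the simple knots $t_1,\dots,t_i$,
\item for each $j\le i$, the knot $a_0+b_j$ with multiplicity $k-1$, and $k$ simple
knots in $(a_0+2b_j,a_0+3b_j)$,
\item the copy of $\Delta^i_n$, and for each $j<i$ the copy of the last grid of the
$j$th scheme.
\end{itemize}
These grids increase.

Consider a spline for the grid $(i,n)$. On $[0,a_0+b_i]$ it is an arbitrary element
of $V_i$. On $[a_0+b_i,a_0+2b_i]$ it is an arbitrary element of the copy of
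$S(\Delta^i_n)$, subject only to continuity at $a_0+b_i$. Every such function can be
continued so as to vanish on $[a_0+3b_i,1]$, where the copies with $j<i$ lie. Hence
$u_{i,n}$ vanishes on the supports of those copies. On the $i$th copy it equals
$u(a_0+b_i)\,u^i_n$, where $u\in V_i$ minimizes
\begin{equation}\label{eq:reduced}
m\,u(a_i)^2+\sum_{y\in Y_i}\mu(\{y\})u(y)^2+e^i_n\,u(a_0+b_i)^2+R(u)
\end{equation}
subject to $u(0)=1$. Here $R(u)\ge0$ is the contribution of the points $a_j$ and of
the copies of $\mu^j$ with $j>i$. The minimum is $e_{i,n}$.

\textsc{Step 3:} (The limits.) By Step 1, the value $\xi=u(a_i)$ and the values on
$Y_i$ are affine coordinates on $\{u\in V_i:u(0)=1\}$. The first two terms of
\eqref{eq:reduced} are coercive in these coordinates. We choose $H$ last. As
$H\to\infty$, the minimum and the minimizer converge to those with the side condition
$u(a_0)=0$. So we may impose this condition.

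If $a_j$ and $b_j$ tend to zero for all $j>i$, then $u(a_j)\to1$, and $u\to0$ on the
$j$th copy, uniformly for $u$ in bounded sets. Thus $R(u)\to(M-i)m$ locally
uniformly. By coercivity we may replace $R$ by this constant, at the cost of an
arbitrarily small error, provided the later points are chosen small enough.

It remains to let $a_i\to0$ with $a_1,\dots,a_{i-1}$ fixed. Let $\mathbf y$ be the
vector of values of $u$ on $Y_i$, and write $u=u^0+s\psi_i$ with $s=u'(0)$. Then
$u^0$ depends only on $\mathbf y$, and it is Lipschitz with constant
$O(1+|\mathbf y|)$. Since $u^0(0)=1$ and $u^0(a_0)=0$,
\begin{align*}
\xi-1&=sa_i(1+o(1))+o(1)(1+|\mathbf y|),\\
u(a_0+b_i)&=\pm c_isa_i(1+o(1))+o(1)(1+|\mathbf y|).
\end{align*}
Therefore $u(a_0+b_i)=\pm c_i(\xi-1)+o(1)(1+|\xi|+|\mathbf y|)$. In the coordinates
$(\xi,\mathbf y)$, the functional \eqref{eq:reduced} thus converges to
\[
m\xi^2+c_i^2e^i_n(\xi-1)^2+\sum_{y\in Y_i}\mu(\{y\})u(y)^2+(M-i)m .
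\]
This is minimal for $\mathbf y=0$ and $\xi=1-\theta_{i,n}$, and the minimum is
$(M-i+1-\theta_{i,n})m$. Statements (a)--(d) follow.
\end{proof}

We now iterate the lemma. The threshold for $|u_n|$ is allowed to depend on the
current energy, because the factor $\theta_{i,n}$ does.

\begin{prop}\label{prop:scheme}
Let $K\ge0$ and $\bar e,\delta>0$, and let $\varphi:[0,\bar e]\to(0,\infty)$ be
continuous. Then there is a scheme with $\bar e/2<e_0<\bar e$ and $|u_0|\le2$ on
$\supp\mu$ such that
\begin{equation}\label{eq:gain}
\mu\{|u_n|>\varphi(e_n)\text{ for some }n\}>
\int_0^{\bar e}\Big(\frac K{\varphi(e)^2}+\charfun_{\{\varphi<1\}}(e)\Big)\dif e
-\delta .
\end{equation}
\end{prop}
\begin{proof}
We prove the statement for $K=0$, and show that it passes from $K$ to $K+1/5$. In
both cases we take a large $M\geq 3$, put
\[
m=\frac{\bar e}M,\qquad
\varphi_i=\frac1M+\max\{\varphi(e):(M-i)m\le e\le(M-i+1)m\},\qquad c_i=2\varphi_i,
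\]
and apply Lemma~\ref{lem:compose} with sufficiently small errors. By (a), the initial
energy lies in $(\bar e/2,\bar e)$, and $\varphi(e_{i,n})<\varphi_i$ for all $(i,n)$.
By (b), the point $a_{i+1}$ belongs to the set in \eqref{eq:gain} whenever $i<M$ and
$\varphi_i<1$. Since $\{\varphi<1\}$ is open, the total mass of these points exceeds
$\lambda\{\varphi<1\}-\delta/2$ if $M$ is large.

For $K=0$ we take all $\mu^i=0$. Then \eqref{eq:gain} has just been proved, and the
bound for the initial minimizer follows from (b) and (d).

Suppose that the proposition holds for $K$. Let
$\Lambda\ge\max(1,20K,8\varphi_1)$. As the $i$th scheme we take one provided by the
hypothesis for
\[
\bar e^{\,i}=\frac{\Lambda m}{c_i^2},\qquad
\varphi^i(e)=\frac12\Big(1+\frac{c_i^2e}m\Big).
\]
Then $c_i\theta_{i,n}=\varphi_i/\varphi^i(e^i_n)$. By (c), every point of the $i$th
copy with $|u^i_n|>\varphi^i(e^i_n)$ satisfies
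$|u_{i,n}|>\varphi_i>\varphi(e_{i,n})$. Substituting $s=c_i^2e/m$, we find
\begin{align*}
\int_0^{\bar e^{\,i}}\Big(\frac K{(\varphi^i)^2}+\charfun_{\{\varphi^i<1\}}\Big)\dif e
&=\frac m{4\varphi_i^2}\int_0^\Lambda\Big(\frac{4K}{(1+s)^2}+\charfun_{\{s<1\}}\Big)\dif s\\
&=\frac m{\varphi_i^2}\Big(\frac{K\Lambda}{1+\Lambda}+\frac14\Big)
>\Big(K+\frac15\Big)\frac m{\varphi_i^2}.
\end{align*}
So we may assume that the $i$th copy contributes at least $(K+1/5)m/\varphi_i^2$ to
the left hand side of \eqref{eq:gain}. For large $M$, the sum over $i$ exceeds
$(K+1/5)\int_0^{\bar e}\varphi^{-2}\dif e-\delta/2$. Adding the contribution of the
points $a_{i+1}$ gives \eqref{eq:gain} with $K+1/5$ in place of $K$.

Finally, $e^1_0>\bar e^{\,1}/2$ implies
$c_1\theta_{1,0}|u^1_0|\le8\varphi_1/\Lambda\le1$. Together with (b)--(d), this shows
that $|u_{1,0}|\le2$ on the support.
\end{proof}

\section{Divergence for a singular measure}\label{sec:singular}
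We first restate Proposition~\ref{prop:scheme} in terms of projections.

\begin{lem}\label{lem:block}
Let $A,\kappa>0$. There are a finitely supported probability measure $\nu$ on
$[0,1)$, grids $\Delta_0\subset\dots\subset\Delta_N$ of simple knots, and a function
$h$ such that, with $P_n$ denoting the projections in $L^2(\nu)$,
\begin{enumerate}
\item no nonzero element of $S(\Delta_N)$ vanishes $\nu$-a.e.,
\item $|h|\le2$ and $\int h\dif\nu=0$,
\item $\int h^2\dif\nu<\kappa\,\nu\{\max_n|P_nh|>A\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Proposition~\ref{prop:scheme} with $\bar e=1$, $\varphi\equiv2A+4$, and $K$ so
large that the set in \eqref{eq:gain} has measure greater than $1/\kappa$. Let $\nu$
be the measure of the scheme plus a unit mass at $0$. Minimizing first for fixed
$u(0)$ shows that $P_n\charfun_{\{0\}}=u_n/(1+e_n)$. The function
$h=\charfun_{\{0\}}-P_0\charfun_{\{0\}}$ satisfies (2), and
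$\int h^2\dif\nu=e_0/(1+e_0)<1$. Since
\[
P_nh=\frac{u_n}{1+e_n}-\frac{u_0}{1+e_0},
\]
we have $\max_n|P_nh|>A$ on the set in \eqref{eq:gain}. This gives (3).

To obtain (1), add small masses at finitely many new points and put $h=0$ there. As
these masses tend to zero, the new best approximations converge to the old ones on
the old support, by the Pythagorean theorem. So (3) persists. Now all Gram matrices
are invertible. B-splines depend continuously on their knots, so we may separate the
multiple knots slightly. Finally we normalize $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
\textsc{Step 1:} (Independent copies.) For $j\ge1$ apply Lemma~\ref{lem:block} with
$A=j^3$ and $\kappa=2^{-j}/(2j)$, and let $\alpha_j>0$ be the measure of the set in
(3). Repeat this block $r_j=\lceil j/\alpha_j\rceil$ times, and call these
repetitions the $j$th \emph{group}. Listing the groups in order, we obtain a sequence
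of blocks $(\nu_s,(\Delta^s_n)_n,h_s)$, $s\ge1$.

Let $y_1,y_2,\dots$ be independent with distributions $\nu_1,\nu_2,\dots$. Within the
$j$th group, put $\theta_s=j^{-2}$ as long as all preceding partial sums of the
variables $h_s(y_s)$ in this group have modulus at most $1$, and put $\theta_s=0$
afterwards. Then
\[
f_s=\sum_{l\le s}\theta_lh_l(y_l)
\]
is a martingale. The partial sums within the $j$th group are bounded by $3j^{-2}$.
Hence $|f_s|\le5$, and $f_s$ converges uniformly to a limit $f$.

The sum of the variables $h_s(y_s)$ over the $j$th group has variance at most
$r_j\kappa\alpha_j\le2^{-j}$. By Kolmogorov's inequality, the probability that some
$\theta_s$ in this group vanishes is at most $2^{-j}$. The probability that none of
the $y_s$ in this group falls into the set in (3) is
$(1-\alpha_j)^{r_j}\le e^{-j}$. By the Borel--Cantelli lemma, almost surely every
sufficiently late group $j$ contains an index $s$ with
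\begin{equation}\label{eq:success}
\theta_s\max_n|P^s_nh_s(y_s)|>j .
\end{equation}
Here $P^s_n$ is the projection of $L^2(\nu_s)$ onto $S(\Delta^s_n)$.

\textsc{Step 2:} (The measure.) Choose numbers $\delta_s<2^{-s}$ so small that the
intervals $[y,y+\delta_s]$, $y\in\supp\nu_s$, are disjoint, lie in $[0,1]$, and
contain no knot of the $s$th block in their interiors. One more smallness condition
will be imposed in Step 3. Let $[0,1]$ be the interval of generation $0$. The
intervals of generation $s$ are the images of the intervals $[y,y+\delta_s]$ under
the increasing affine maps of $[0,1]$ onto the intervals of generation $s-1$.

The intersection of all generations is a compact set whose points correspond to the
sequences $(y_s)$. Let $\mu$ be the distribution of the random point so obtained.
Each $f_s$ is locally constant on this compact set. So $f$ is continuous there, and
we extend it to a function in $C[0,1]$.

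\textsc{Step 3:} (The grids.) The grids are indexed by the pairs $(s,n)$ in
lexicographic order. At the beginning of stage $s$ we add new simple knots outside
the intervals of generation $s-1$. We put at least $k$ of them into every gap between
these intervals, and enough to make the mesh width tend to zero as $s\to\infty$. The
grid $(s,n)$ consists of all knots chosen so far and of the copy of $\Delta^s_n$ in
every interval of generation $s-1$.

Across the gaps any polynomials can be joined. Hence, on each interval $J$ of
generation $s-1$, the function $P_{s,n}f$ is the projection of $f$ onto the copy of
$S(\Delta^s_n)$ with respect to $\mu|_J$. Rescale $J$ to $[0,1]$ and normalize
$\mu|_J$. The resulting measure gives mass $\nu_s(\{y\})$ to $[y,y+\delta_s]$. On
this interval we have $|f|\le5$, and $f$ has mean value $f_{s-1}+\theta_sh_s(y)$. As
$\delta_s\to0$, the Gram matrix and the moments of $f$ therefore converge to those of
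$\nu_s$ and $f_{s-1}+\theta_sh_s$, uniformly in all other choices. The limiting Gram
matrix is invertible by Lemma~\ref{lem:block}(1). So we can choose $\delta_s$,
depending only on the $s$th block, such that
\[
\big|P_{s,n}f-f_{s-1}-\theta_sP^s_nh_s(y_s)\big|\le1\qquad\mu\text{-a.e., for all }n.
\]
By \eqref{eq:success}, $\limsup_{(s,n)}|P_{s,n}f|=\infty$ $\mu$-a.e. Finally,
Theorem~\ref{thm:main} shows that $\mu_{ac}=\mu_{pp}=0$, so $\mu$ is singular
continuous.
\end{proof}

\begin{rem}
Divergence along a subsequence implies divergence of the whole sequence. So in
Theorem~\ref{thm:p}(2) and Theorem~\ref{thm:singular} the knots may be inserted one
at a time, and $P_nf$ is then the $n$th partial sum of an orthonormal spline
expansion.
\end{rem}

\begin{rem}
Our results do not describe the singular continuous measures for which the conclusion
of Theorem~\ref{thm:main} holds $\mu$-a.e. In particular, the case of singular
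doubling measures is not decided here.
\end{rem}

\end{document}
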